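\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{mathabx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\upharpoonright}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bGc}{\widecheck{\mathbf{\Gamma}}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bLc}{\widecheck{\mathbf{\Lambda}}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\wc}{{\downarrow}}
\newcommand{\Ha}{\mathsf{Ha}}
\newcommand{\HaS}{\mathsf{Ha}_{\bS}}
\newcommand{\Lo}{\mathsf{Lo}}
\newcommand{\LoS}{\mathsf{Lo}_{\bS}}
\newcommand{\NSD}{\mathsf{NSD}}
\newcommand{\NSDS}{\mathsf{NSD}_{\bS}}
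\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{A short construction of the non-selfdual Wadge classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Carroy, Medini and M\"uller, which extends work of Louveau and Van Wesep. Under determinacy, the non-selfdual Wadge classes are exactly the classes generated from those of level $\omega_1$ by expansions and separated differences, and also exactly the classes that Hausdorff operations produce from the open sets. We analyze a class of level zero at a single point, and a class of positive level through the first expansion that changes it. The proof works in every uncountable zero-dimensional Polish space, uses determinacy level by level, and assumes no Wadge theory.
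\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sectionintroduction}

Our base theory is $\ZF+\DC$. A \emph{space} will be a non-empty zero-dimensional Polish space, and $\PP(Z)$ will be the power set of $Z$. If $A$ is a subset of a space $Z$, the \emph{Wadge class} $A\wc$ consists of the preimages of $A$ under continuous functions from $Z$ to $Z$ (see \cite{wadge}). The \emph{dual} of $\bG\subseteq\PP(Z)$ is $\bGc=\{Z\setminus A:A\in\bG\}$, and $\bG$ is \emph{non-selfdual} if it differs from its dual.

There are two classical descriptions of the non-selfdual Wadge classes in $\omega^\omega$. Van Wesep \cite{vanwesept}, using results of Addison, Radin and Steel, showed under the Axiom of Determinacy that they are the classes obtained by applying a Hausdorff operation to the open sets. Louveau \cite{louveaua} generated the Borel ones from $\{\varnothing\}$ and $\{\omega^\omega\}$ by explicit operations, and he later showed in an unpublished book that two operations suffice: expansion and separated differences.\footnote{\,Our attributions to this book rely on the account in \cite{cmm}.}

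Building on Louveau's argument, Carroy, Medini and M\"uller proved a common extension of these results \cite[Theorem 22.2]{cmm}. In its statement, $\NSD(Z)$ is the collection of non-selfdual Wadge classes in $Z$, $\Ha(Z)$ is the collection of classes given by Hausdorff operations (Definition \ref{defhausdorff}), and $\Lo(Z)$ is generated by Louveau's two operations from the classes of level $\omega_1$ (Definition \ref{deflouveau}). The subscript $\bS$ selects the classes contained in $\bS(Z)$. The hypothesis is explained in Section \ref{sectionpreliminaries}.

\begin{theorem}[Carroy, Medini, M\"uller]\label{cmmtheorem}
If $\bS$ is a nice topological pointclass for which $\Det(\bS(\omega^\omega))$ holds, then $\LoS(Z)=\HaS(Z)=\NSDS(Z)$ for every uncountable space $Z$.
\end{theorem}

The Borel Wadge classes have been analyzed in several other ways (see \cite{duparc}, \cite{kiharamontalban} and \cite{dght}), but the proof in \cite{cmm} is the only one of Theorem \ref{cmmtheorem} that we know of. Our aim is to give a simpler one (see Theorem \ref{main}). We keep Louveau's plan, in which classes of level zero are written as separated differences and classes of positive level as expansions. The simplification comes from four changes.

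First, we study a class $A\wc$ of level zero \emph{at one point}. The proof of \cite[Theorem 20.1]{cmm} iterates a derivative, and goes through ten claims to show that there is a last non-empty stage, that $A$ is non-selfdual there, and that the resulting classes fit together. It relies on the classification of the Wadge classes below $\bD^0_2$, and on knowing that all smaller classes come from Hausdorff operations. We choose a point near which $A$ keeps its full complexity, and stop the derivative when that point is removed. None of these facts is then needed (see Theorem \ref{sdmain}).

Second, we never determine the level of a class $\bG$ of positive level. We use instead the least $\xi$ for which the expansion $\bG^{(\xi)}$ differs from $\bG$. One nested-sets argument (Lemma \ref{nested}) then replaces Louveau's sharp form of Kuratowski's transfer theorem, the existence of exact levels, and the composition law for expansions \cite[Sections 12, 17 and 18]{cmm}.

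Third, for a class of level $\omega_1$, a complete subset of $2^\omega=\PP(\omega)$ is already the truth table of the required Hausdorff operation (see Proposition \ref{hausdorffbase}). So we do without the stretch operation and Radin's theorem \cite[Section 21]{cmm}.

Fourth, all of our classes live in the given space $Z$. The theory of relativization \cite[Sections 6, 7 and 14]{cmm} gives way to the fact that a non-selfdual subset of any space is equivalent to a subset of $Z$ (see Corollary \ref{realization}).

The remaining ingredients are known. We prove them, and credit them as they appear. In particular, no result of \cite{cmm} is assumed.

\section{Preliminaries and notation}\label{sectionpreliminaries}

We follow the notation of \cite{kechris} for the Borel hierarchy. A function is \emph{$\bS^0_\xi$-measurable} if preimages of open sets are $\bS^0_\xi$. A class $\bG\subseteq\PP(Z)$ is \emph{continuously closed} if $A\in\bG$ implies $A\wc\subseteq\bG$.

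Suppose that $\bS$ assigns a family $\bS(X)\subseteq\PP(X)$ to each space $X$. We call $\bS$ a \emph{Borel-closed pointclass} if the following conditions hold:
\begin{itemize}
\item Each $\bS(X)$ contains the Borel sets, and is closed under complements and finite intersections,
\item $f^{-1}[B]\in\bS(X)$ for every Borel $f:X\longrightarrow Y$ and every $B\in\bS(Y)$.
\end{itemize}
The Borel sets, the projective sets and arbitrary sets are examples. The nice topological pointclasses of \cite[Definition 3.1]{cmm} satisfy these conditions on all separable metrizable spaces, together with an absoluteness condition that we will not use. We write $\Det(\bS(\omega^\omega))$ for the determinacy of all games on $\omega$ with payoff in $\bS(\omega^\omega)$.

\emph{For the rest of the article, $\bS$ is a Borel-closed pointclass such that $\Det(\bS(\omega^\omega))$ holds, and $Z$ is an uncountable space.}

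Given $\xi<\omega_1$, a \emph{$\xi$-topology} is a zero-dimensional Polish topology $\tau$ on the set $Z$ such that $\bS^0_1(Z)\subseteq\tau\subseteq\bS^0_{1+\xi}(Z)$. We write $P_\tau$ for a set $P\subseteq Z$ with the topology induced by $\tau$. We will use the following classical facts.
\begin{itemize}
\item[(C1)] Every space is homeomorphic to a closed subspace of $\omega^\omega$ and to a $\bP^0_2$ subspace of $2^\omega$, and it retracts onto each of its non-empty closed subsets. Every uncountable space contains a copy of $2^\omega$ \cite[7.8, 7.3 and 6.5]{kechris}.
\item[(C2)] Given $V_n\in\bS^0_{1+\xi}(Z)$ for $n\in\omega$, there are pairwise disjoint $\bS^0_{1+\xi}$ sets $V'_n\subseteq V_n$ with the same union \cite[22.16]{kechris}.
\item[(C3)] (Kuratowski) Every countable subfamily of $\bS^0_{1+\xi}(Z)$ is contained in a $\xi$-topology \cite[22.18]{kechris}.\footnote{\,The cited theorem makes countably many $\bD^0_{1+\xi}$ sets clopen in a Polish topology between $\bS^0_1(Z)$ and $\bS^0_{1+\xi}(Z)$. Every $\bS^0_{1+\xi}$ set is a countable union of $\bD^0_{1+\xi}$ sets. So there are such topologies $\tau_0\subseteq\tau_1\subseteq\cdots$, where $\tau_0$ contains the given family and every member of $\tau_n$ is a union of $\tau_{n+1}$-clopen sets. Together they generate a zero-dimensional topology, which is Polish by \cite[13.3]{kechris}.}
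\item[(C4)] Every $T\in\bS(2^\omega)$ is either meager, or comeager in some basic clopen set, since its Banach--Mazur game is determined \cite[Section 8.H]{kechris}.
\end{itemize}

A \emph{pair} $(X,A)$ consists of a space $X$ and a set $A\in\bS(X)$. We write $(X,A)\leq (Y,B)$ if $A=f^{-1}[B]$ for some continuous $f:X\longrightarrow Y$, and we call two pairs \emph{equivalent} if each is below the other. The pair $(X,A)$ is \emph{selfdual} if $(X,A)\leq(X,X\setminus A)$. This property is invariant under equivalence, and it fails exactly when $A\wc$ is non-selfdual.

If $\rho:Y\longrightarrow X$ is a retraction, then $(X,A)$ is equivalent to $(Y,\rho^{-1}[A])$. Hence, by (C1), every pair is equivalent to a pair on $\omega^\omega$, and every pair on $2^\omega$ is equivalent to a pair on $Z$. This use of retractions is due to Marcone and Selivanov (see \cite[Section 2.2]{cms}).

\section{The basics of Wadge theory}\label{sectionwadge}

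All the Wadge theory that we need follows from two known arguments. The first is the version of Wadge's game introduced by Louveau and Saint-Raymond \cite{lsrc}. We give $\omega^\omega$ the metric in which distinct points that first differ at $n$ have distance $2^{-n}$.

\begin{lemma}[Louveau, Saint-Raymond]\label{game}
Let $(\omega^\omega,A)\nleq(Y,B)$ be pairs, where $Y$ is a $\bP^0_2$ subspace of $\omega^\omega$. Then there is $\sigma:\omega^\omega\longrightarrow\omega^\omega$ with Lipschitz constant $1/2$ such that $Y\cap\sigma^{-1}[A]=Y\setminus B$.
\end{lemma}
\begin{proof}
Players I and II alternately play the digits of $x\in\omega^\omega$ and $y\in\omega^\omega$ respectively, with I moving first. Player II wins if $y\in Y$ and $(x\in A\leftrightarrow y\in B)$. The identity on $Y$ extends to a Borel function $\omega^\omega\longrightarrow Y$, so $B\in\bS(\omega^\omega)$ and the game is determined. A winning strategy for II would give $(\omega^\omega,A)\leq(Y,B)$. Hence I has a winning strategy, and we let $\sigma(y)$ be its response to $y$.
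\end{proof}

\begin{corollary}[Wadge]\label{wadge}
For all pairs $(X,A)$ and $(Y,B)$, either $(X,A)\leq(Y,B)$ or $(Y,Y\setminus B)\leq(X,A)$. Consequently, if $\bG,\bL\subseteq\bS(Z)$ are continuously closed and $\bG\nsubseteq\bL$, then $\bLc\subseteq\bG$.
\end{corollary}
\begin{proof}
We can assume that $X=\omega^\omega$ and that $Y$ is closed in $\omega^\omega$, so that Lemma \ref{game} applies. For the second statement, compare a fixed $A\in\bG\setminus\bL$ with each $B\in\bL$.
\end{proof}

\begin{corollary}\label{realization}
Every non-selfdual pair is equivalent to a pair on $2^\omega$, hence to a pair on $Z$.
\end{corollary}
\begin{proof}
Let $(X,A)$ be non-selfdual, with $X$ a $\bP^0_2$ subspace of $2^\omega\subseteq\omega^\omega$, and let $(\omega^\omega,A')$ be an equivalent pair. Since $(\omega^\omega,A')\nleq(X,X\setminus A)$, Lemma \ref{game} gives a continuous $\sigma$ with $X\cap\sigma^{-1}[A']=A$. Then $(X,A)\leq(2^\omega,2^\omega\cap\sigma^{-1}[A'])\leq(\omega^\omega,A')$.
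\end{proof}

The second argument is that of Martin and Monk (see \cite[21.15]{kechris}). We state it so that it also yields a local form of the theorem of Steel and Van Wesep on selfdual sets (see \cite{vanwesepc}). Our derivation of the latter is adapted from \cite[Theorem 5.4]{cmm}, which follows Andretta--Martin and Motto Ros.

\begin{lemma}\label{flip}
There are no pairs $(X_n,A_n)$, complete compatible metrics on the $X_n$, and continuous $f^0_n,f^1_n:X_{n+1}\longrightarrow X_n$ for $n\in\omega$ such that:
\begin{enumerate}
\item $(f^0_n)^{-1}[A_n]=A_{n+1}$ and $(f^1_n)^{-1}[A_n]=X_{n+1}\setminus A_{n+1}$ for all $n$,
\item The range of $f_m^{t(m)}\circ\cdots\circ f_n^{t(n)}$ has diameter at most $2^{m-n}$ for all $m\leq n$ and $t\in 2^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that there are. For fixed $m$ and $t$, the ranges in (2) decrease with $n$, so their closures have a unique common point $x_m(t)\in X_m$. This point depends continuously on $t$, it does not depend on $t\re m$, and $x_m(t)=f_m^{t(m)}(x_{m+1}(t))$. In particular, $T=\{t\in 2^\omega:x_0(t)\in A_0\}$ belongs to $\bS(2^\omega)$. By (1), the characteristic functions satisfy
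$$
\chi_T(t)\equiv t(0)+\cdots+t(m)+\chi_{A_{m+1}}(x_{m+1}(t))\pmod 2.
$$
So, for each $m$, the homeomorphism of $2^\omega$ that flips the $m$-th digit exchanges $T$ with its complement. If $T$ is meager, then so is its complement. If $T$ is comeager in a basic clopen set, then so is its complement, by taking $m$ large. Both are impossible, contradicting (C4).
\end{proof}

\begin{corollary}[Martin, Monk]\label{wellfounded}
Every non-empty subset of $\NSDS(Z)$ has a $\subseteq$-minimal element.
\end{corollary}
\begin{proof}
Otherwise, $\DC$ gives $\bG_0\supsetneq\bG_1\supsetneq\cdots$ in $\NSDS(Z)$. Then $\bG_n\nsubseteq\bG_{n+1}$, and also $\bG_n\nsubseteq\bGc_{n+1}$ because $\bG_{n+1}$ is non-selfdual. Write $\bG_n=B_n\wc$, and choose $(\omega^\omega,A_n)$ equivalent to $(Z,B_n)$. Two applications of Lemma \ref{game} for each $n$ give functions that contradict Lemma \ref{flip}.
\end{proof}

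\begin{corollary}[Steel, Van Wesep]\label{svw}
Let $(X,A)$ be a pair. Then every $x\in X$ has a clopen neighborhood $U$ such that $(U,A\cap U)$ is non-selfdual.
\end{corollary}
\begin{proof}
Suppose that this fails at $x$, and fix a complete compatible metric on $X$. We choose clopen neighborhoods $X=X_0\supseteq X_1\supseteq\cdots$ of $x$. Given $X_n$, let $g^0_n$ be the identity on $X_n$, and let $g^1_n:X_n\longrightarrow X_n$ witness that $(X_n,A\cap X_n)$ is selfdual. There are only finitely many compositions $g_m^{t(m)}\circ\cdots\circ g_n^{t(n)}$ with $m\leq n$, and they are continuous at $x$. So we can choose $X_{n+1}$ whose image under each of them has diameter at most $2^{-n}$. The functions $f^i_n=g^i_n\re X_{n+1}$ contradict Lemma \ref{flip}.
\end{proof}

From now on, minimal classes will be chosen without mentioning Corollary \ref{wellfounded}.

\section{Expansions and level: basic facts}\label{sectionlevel}

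This section recalls two notions, from \cite{wadge} and \cite{lsrf} respectively. It ends with Lemma \ref{descent}, which drives the minimality arguments of the next two sections.

\begin{definition}[Wadge]
For $\bG\subseteq\PP(Z)$ and $\xi<\omega_1$, the \emph{expansion} $\bG^{(\xi)}$ consists of the sets $f^{-1}[B]$, where $B\in\bG$ and $f:Z\longrightarrow Z$ is $\bS^0_{1+\xi}$-measurable.
\end{definition}

\begin{definition}[Louveau, Saint-Raymond]
For $\bG\subseteq\PP(Z)$ and $\xi<\omega_1$, the class $\PU_\xi(\bG)$ consists of the sets $\bigcup_{n\in\omega}(A_n\cap V_n)$, where each $A_n\in\bG$, and the $V_n$ are pairwise disjoint $\bD^0_{1+\xi}$ sets that cover $Z$. We write $\ell(\bG)\geq\xi$, and say that $\bG$ has \emph{level} at least $\xi$, if $\PU_\xi(\bG)=\bG$. We write $\ell(\bG)=\omega_1$ if this holds for all $\xi<\omega_1$, and $\ell(\bG)=0$ if it holds for $\xi=0$ but not for $\xi=1$.
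\end{definition}

Given $A,P\subseteq Z$, we will say that \emph{$A$ is in $\bG$ on $P$} if $A\cap P=B\cap P$ for some $B\in\bG$. A similar point of view, in terms of partial functions, is taken in \cite{dght}. We will use the first three parts of the next lemma without comment.

\begin{lemma}\label{basic}
Let $\bG=B\wc$, where $B\in\bS(Z)$, and let $\xi<\omega_1$.
\begin{enumerate}
\item $\bG\subseteq\PU_\xi(\bG)\subseteq\bG^{(\xi)}\subseteq\bS(Z)$, and $\PU_0(\bG)=\bG^{(0)}=\bG$.
\item $\PU_\xi(\bG)$ and $\bG^{(\xi)}$ are continuously closed, with duals $\PU_\xi(\bGc)$ and $\bGc^{(\xi)}$. In particular, $\ell(\bG)\geq\xi$ iff $\ell(\bGc)\geq\xi$.
\item $A\in\PU_\xi(\bG)$ iff $Z$ is covered by countably many $\bS^0_{1+\xi}$ sets on each of which $A$ is in $\bG$.
\item If $\tau$ is a $\xi$-topology, $P\neq\varnothing$ is $\tau$-closed, and $(P_\tau,A\cap P)\leq(Z,B)$, then $A$ is in $\bG^{(\xi)}$ on $P$.
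\end{enumerate}
\end{lemma}
\begin{proof}
For (1), gluing continuous functions along a countable $\bD^0_{1+\xi}$ partition gives a $\bS^0_{1+\xi}$-measurable function. Part (2) follows by taking preimages and complements in the definitions, and (3) follows from (C2). For (4), compose the given reduction with a retraction $Z_\tau\longrightarrow P_\tau$. The result is $\tau$-continuous, hence $\bS^0_{1+\xi}$-measurable.
\end{proof}

\begin{lemma}\label{descent}
Let $\bL\in\NSDS(Z)$, let $\xi<\omega_1$, and let $F\subseteq Z$ be closed and non-empty. Assume that $A$ is in $\bL^{(\xi)}$ on $F$, and also in $\bLc^{(\xi)}$ on $F$. Then there are sets $U_n\in\bS^0_{1+\xi}(Z)$ that cover $F$ and classes $\bL_n\subsetneq\bL$ in $\NSDS(Z)$, for $n\in\omega$, such that $A$ is in $\bL_n^{(\xi)}$ on $U_n\cap F$.
\end{lemma}
\begin{proof}
Write $\bL=B\wc$. Fix $\bS^0_{1+\xi}$-measurable $f,g:Z\longrightarrow Z$ such that $A$ agrees on $F$ with both $f^{-1}[B]$ and $g^{-1}[Z\setminus B]$. By (C3), there is a $\xi$-topology $\tau$ such that $f,g:Z_\tau\longrightarrow Z$ are continuous. By Corollary \ref{svw}, the space $F_\tau$ is covered by countably many non-empty clopen subspaces $X_n=U_n\cap F$, with $U_n\in\tau$, such that $(X_n,A\cap X_n)$ is non-selfdual. By Corollary \ref{realization}, this pair is equivalent to some $(Z,B_n)$. Set $\bL_n=B_n\wc$. The functions $f$ and $g$ show that $\bL_n\subseteq\bL\cap\bLc\subsetneq\bL$, and Lemma \ref{basic}(4) shows that $A$ is in $\bL_n^{(\xi)}$ on $X_n$.
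\end{proof}

\section{Expansions: the main theorem}\label{sectionexpansion}

Here we show that a class of level at least $1$ either has level $\omega_1$ or is an expansion of a strictly smaller class (see Theorem \ref{expansionmain}). The first lemma goes back to \cite{lsrf}. Its proof is Louveau's minimality argument, as in \cite[Theorem 16.1]{cmm}.

\begin{lemma}\label{root}
Let $\bG\in\NSDS(Z)$ and $\xi<\omega_1$. If $\ell(\bG)\geq\xi$, then $\bG=\bL^{(\xi)}$ for some $\bL\in\NSDS(Z)$.
\end{lemma}
\begin{proof}
Write $\bG=A\wc$. Since $\bG\subseteq\bG^{(\xi)}$, there is a minimal $\bL\in\NSDS(Z)$ such that $\bG\subseteq\bL^{(\xi)}$. Suppose that this inclusion is strict. Then $\bGc\subseteq\bL^{(\xi)}$ by Corollary \ref{wadge}, so Lemma \ref{descent} applies with $F=Z$. Let $U_n$ and $\bL_n$ be as in that lemma. By minimality $\bG\nsubseteq\bL_n^{(\xi)}$, hence $\bL_n^{(\xi)}\subseteq\bGc$ by Corollary \ref{wadge}. So $A$ is in $\bGc$ on each $U_n$. This gives $A\in\PU_\xi(\bGc)=\bGc$, which is impossible.
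\end{proof}

To make $\bL$ strictly smaller than $\bG$, we need to apply Lemma \ref{root} at an ordinal $\xi$ such that $\bG^{(\xi)}\neq\bG$. The next lemma allows this at the least such ordinal. Its proof imitates that of the Baire category theorem, and treats successors and limits alike. For limit $\xi$, it is related to Wadge's analysis of $\bD^0_\xi$ in \cite{wadge}, and to \cite[Theorem 17.1]{cmm}.

\begin{lemma}\label{nested}
Let $\bG\in\NSDS(Z)$ and $1\leq\xi<\omega_1$. Assume that $\ell(\bG)\geq 1$, and that $\bG^{(\zeta)}=\bG$ for all $\zeta<\xi$. Then $\ell(\bG)\geq\xi$.
\end{lemma}
\begin{proof}
Write $\bG=B\wc$, and let $A\in\PU_\xi(\bG)$. Call $P\subseteq Z$ \emph{small} if $A$ is in $\bG$ on $P$. We must show that $Z$ is small.

\smallskip
\noindent{\bf Claim:} Let $\tau$ be a $\zeta$-topology, where $\zeta<\xi$. If a $\tau$-closed set $P$ is a countable union of small $\tau$-closed sets, then $P$ is small.

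We can assume that $P\neq\varnothing$. A continuous $g:Z\longrightarrow P_\tau$ is also continuous as a function into $Z$. Pulling back the given small sets, we cover $Z$ by countably many closed sets on which $g^{-1}[A]$ is in $\bG$. Hence $g^{-1}[A]\in\PU_1(\bG)=\bG$. Since $Z\setminus B\notin\bG$, this shows that $(Z,Z\setminus B)\nleq(P_\tau,A\cap P)$. So $(P_\tau,A\cap P)\leq(Z,B)$ by Corollary \ref{wadge}, and $A$ is in $\bG^{(\zeta)}=\bG$ on $P$ by Lemma \ref{basic}(4). $\blacksquare$

\smallskip
Since $Z$ is a countable union of small $\bS^0_{1+\xi}$ sets, we can write $Z=\bigcup_{n\in\omega}C_n$, where each $C_n\in\bP^0_{1+\zeta_n}(Z)$ is small and $\zeta_0\leq\zeta_1\leq\cdots<\xi$. Using (C3), choose topologies $\tau_0\subseteq\tau_1\subseteq\cdots$ such that $\tau_n$ is a $\zeta_n$-topology in which $C_n$ is closed. Let $d_n$ be a complete metric for $\tau_n$.

Suppose that $P_0=Z$ is not small. Given a $\tau_n$-closed set $P_n$ that is not small, write $P_n\setminus C_n$ as a countable union of $\tau_n$-closed sets of diameter at most $2^{-n}$ in each of $d_0,\ldots,d_n$. Since $P_n\cap C_n$ is small and $\tau_n$-closed, the Claim shows that one of these sets is not small. Call it $P_{n+1}$.

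The empty set is small, so we can pick $z_n\in P_n$ for each $n$. This sequence is Cauchy in every $d_m$, so it converges in every $\tau_m$. The limits coincide, because all of these topologies refine that of $Z$. The common limit belongs to every $P_n$, hence to no $C_n$, which is a contradiction.
\end{proof}

\begin{theorem}\label{expansionmain}
Let $\bG\in\NSDS(Z)$ be such that $\ell(\bG)\geq 1$. Then either $\ell(\bG)=\omega_1$, or $\bG=\bL^{(\xi)}$ for some $\xi<\omega_1$ and some $\bL\subsetneq\bG$ in $\NSDS(Z)$.
\end{theorem}
\begin{proof}
If $\bG^{(\xi)}=\bG$ for all $\xi<\omega_1$, then $\ell(\bG)=\omega_1$ by Lemma \ref{nested}. Otherwise, let $\xi\geq 1$ be least such that $\bG^{(\xi)}\neq\bG$. By Lemmas \ref{nested} and \ref{root}, there is $\bL\in\NSDS(Z)$ with $\bG=\bL^{(\xi)}$. Then $\bL\subseteq\bG$, and $\bL\neq\bG$ by the choice of $\xi$.
\end{proof}

\section{Separated differences: the main theorem}\label{sectionsd}

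We turn to the classes of level zero. The relevant operation originates in \cite{louveaua}, and we use the same form of it as \cite{cmm}.

\begin{definition}[Louveau]\label{defsd}
Let $1\leq\eta<\omega_1$. Given subsets $V_{\alpha,n}$, $A_{\alpha,n}$ and $A^\ast$ of $Z$, for $\alpha<\eta$ and $n\in\omega$, define the \emph{remainders} $R_\alpha=Z\setminus\bigcup_{\beta<\alpha,\,n\in\omega}V_{\beta,n}$ for $\alpha\leq\eta$, and set
$$
\SD_\eta((V_{\alpha,n}),(A_{\alpha,n}),A^\ast)=\bigcup_{\alpha<\eta,\,n\in\omega}(A_{\alpha,n}\cap V_{\alpha,n}\cap R_\alpha)\cup(A^\ast\cap R_\eta).
$$
For $\bD,\bG^\ast\subseteq\PP(Z)$, the class $\SD_\eta(\bD,\bG^\ast)$ of \emph{separated differences} consists of the sets of this form in which $A_{\alpha,n}\in\bD$, $A^\ast\in\bG^\ast$, and the $V_{\alpha,n}$ are open sets, pairwise disjoint for each fixed $\alpha$.
\end{definition}

This class is continuously closed if $\bD$ and $\bG^\ast$ are. Moreover, if $\varnothing\neq\bG^\ast\subseteq\bD$, then
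\begin{equation}\label{sandwich}
\bD\subseteq\SD_\eta(\bD,\bG^\ast)\subseteq\PU_1(\bD).\tag{$\ast$}
\end{equation}
For the first inclusion, take $V_{0,0}=Z$. For the second, note that the sets $V_{\alpha,n}\cap R_\alpha$ and $R_\eta$ are pairwise disjoint $\bD^0_2$ sets that cover $Z$.

In the next proof, the derivative and Claim 1 are adapted from Louveau's argument (see \cite[Section 20]{cmm}). Points at which a non-selfdual set keeps its full complexity are also a familiar tool (see \cite[Section 2]{kiharamontalban}). What differs from \cite{cmm} is that one such point determines $\eta$ and $\bG^\ast$, and that $\bD$ is chosen last.

\begin{theorem}\label{sdmain}
Let $\bG\in\NSDS(Z)$ be such that $\ell(\bG)=0$. Then $\bG=\SD_\eta(\bD,\bG^\ast)$, where $1\leq\eta<\omega_1$ and the following conditions hold:
\begin{itemize}
\item $\bD=\bigcup_{n\in\omega}(\bL_n\cup\bLc_n)$ for some classes $\bL_n\subsetneq\bG$ in $\NSDS(Z)$ with $\ell(\bL_n)\geq 1$,
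\item $\bG^\ast\in\NSDS(Z)$, $\bG^\ast\subseteq\bD$ and $\bG^\ast\subsetneq\bG$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $\bG=A\wc$, and set
$$
\LL=\{\bL\in\NSDS(Z):\bL\subseteq\bG\text{ and }\ell(\bL)\geq 1\}.
$$
Each $\bL\in\LL$ is strictly contained in $\bG$, so $\bLc\subseteq\bG$ by Corollary \ref{wadge}. Thus $\LL$ is closed under duals, and its members are contained in $\bG\cap\bGc$. Call $P\subseteq Z$ \emph{simple} if $A$ is in $\bL$ on $P$ for some $\bL\in\LL$.

\smallskip
\noindent{\bf Claim 1:} Every non-empty closed $F\subseteq Z$ has a non-empty relatively open simple subset.

Choose a minimal $\bL\subseteq\bG$ in $\NSDS(Z)$ such that $A$ is in $\bL$ on some non-empty relatively open $P\subseteq F$. It suffices to show that $\ell(\bL)\geq 1$. If not, then $\PU_1(\bLc)\nsubseteq\bLc$, so $\bL\subseteq\PU_1(\bLc)$ by Corollary \ref{wadge}. Hence $P$ is a countable union of relatively closed sets on which $A$ is in $\bLc$. By the Baire category theorem, one of them contains a non-empty set $Q$ that is clopen in $F$. Now Lemma \ref{descent}, applied to $Q$ with $\xi=0$, contradicts the minimality of $\bL$. $\blacksquare$

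\smallskip
Define closed sets $F_\alpha$ and open sets $W_\alpha$ recursively by
$$
F_\alpha=Z\setminus\bigcup_{\beta<\alpha}W_\beta\quad\text{and}\quad W_\alpha=\bigcup\{V\in\bS^0_1(Z):V\cap F_\alpha\text{ is simple}\}.
$$
By Claim 1, the $F_\alpha$ decrease strictly until they are empty. As $Z$ has a countable base, this happens at a countable stage.

Since $A\notin\bGc=\PU_0(\bGc)$, we can fix a point $z\in Z$ such that
\begin{equation}\label{point}
\text{there is no neighborhood of $z$ on which $A$ is in $\bGc$.}\tag{$\ast\ast$}
\end{equation}
Let $\eta<\omega_1$ be the stage at which $z$ is removed, so that $z\in F_\eta\cap W_\eta$. By \eqref{point}, no neighborhood of $z$ is simple, hence $\eta\geq 1$. Since $z\in W_\eta$, there is $\bL\in\LL$ such that $A$ is in $\bL$ on a neighborhood of $z$ in $F_\eta$. Choose a minimal $\bG^\ast\subseteq\bL$ in $\NSDS(Z)$ with the same property. Fix a clopen $U\ni z$ and a set $A^\ast\in\bG^\ast$ that agrees with $A$ on $U\cap F_\eta$.

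For each $\alpha<\eta$, pass to a countable subcover and use (C2) to write $W_\alpha$ as a disjoint union of open sets $V_{\alpha,n}$ such that $V_{\alpha,n}\cap F_\alpha$ is simple. Pick $\bL_{\alpha,n}\in\LL$ and $A_{\alpha,n}\in\bL_{\alpha,n}$ such that $A_{\alpha,n}$ agrees with $A$ on $V_{\alpha,n}\cap F_\alpha$. Let $\bD$ be the union of $\bL$, the countably many $\bL_{\alpha,n}$, and the duals of these classes. Then $\bD$ and $\bG^\ast$ satisfy the two listed conditions.

The class $\bT=\SD_\eta(\bD,\bG^\ast)$ is continuously closed, and $\bT\subseteq\PU_1(\bG)\subseteq\bS(Z)$ by \eqref{sandwich}. So, by Corollary \ref{wadge}, the next two claims give $\bG\subseteq\bT$ and $\bT\subseteq\bG$ respectively.

\smallskip
\noindent{\bf Claim 2:} $\bT\nsubseteq\bGc$.

The remainders of $(V_{\alpha,n})$ are the sets $F_\alpha$. Therefore $\SD_\eta((V_{\alpha,n}),(A_{\alpha,n}),A^\ast)$ is a member of $\bT$ that agrees with $A$ on $U$. By \eqref{point}, it does not belong to $\bGc$. $\blacksquare$

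\smallskip
\noindent{\bf Claim 3:} $\bGc\nsubseteq\bT$.

Suppose that $Z\setminus A\in\bT$, as witnessed by open sets $V'_{\alpha,n}$ with remainders $R'_\alpha$. Since $\bD$ is its own dual, each $V'_{\alpha,n}\cap R'_\alpha$ is simple. We show by induction that $F_\alpha\subseteq R'_\alpha$ for $\alpha\leq\eta$. If this holds for all $\beta<\alpha$, then for these $\beta$ every $V'_{\beta,n}\cap F_\beta$ is simple, so $V'_{\beta,n}\subseteq W_\beta$. This gives $F_\alpha\subseteq R'_\alpha$.

In particular $F_\eta\subseteq R'_\eta$, so $A$ is in the dual of $\bG^\ast$ on $F_\eta$. It is also in $\bG^\ast$ on $U\cap F_\eta$. By Lemma \ref{descent}, applied to $U\cap F_\eta$ with $\xi=0$, the set $A$ is in a strictly smaller member of $\NSDS(Z)$ on a neighborhood of $z$ in $F_\eta$. This contradicts the minimality of $\bG^\ast$. $\blacksquare$
\end{proof}

\section{Hausdorff operations}\label{sectionhausdorff}

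It remains to connect the preceding constructions with Hausdorff operations. We first check that these operations yield non-selfdual Wadge classes, and then that they account for each of the three ways of producing a member of $\Lo(Z)$.

\begin{definition}\label{defhausdorff}
For a non-empty countable set $I$ and $D\subseteq\PP(I)$, the \emph{Hausdorff operation} $\HH_D$ acts on families of subsets of $Z$ by
$$
\HH_D(A_i:i\in I)=\{z\in Z:\{i\in I:z\in A_i\}\in D\}.
$$
The class $\bG_D(Z)$ consists of its values on families of open sets, and $\Ha(Z)=\{\bG_D(Z):D\subseteq\PP(\omega)\}$.
\end{definition}

Any fixed expression in unions, intersections and complements of the $A_i$ is a Hausdorff operation. These operations commute with preimages, so each $\bG_D(Z)$ is continuously closed. They also allow \emph{substitution}: if $E\subseteq\PP(I)$ and $\bG_i=\bG_{D_i}(Z)\in\Ha(Z)$ for $i\in I$, then
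$$
\{\HH_E(A_i:i\in I):A_i\in\bG_i\text{ for all }i\}\in\Ha(Z).
$$
Indeed, this class is $\bG_D(Z)$ for $D=\{s\subseteq I\times\omega:\{i:\{n:(i,n)\in s\}\in D_i\}\in E\}$, and $I\times\omega$ can be identified with $\omega$. In particular, $\Ha(Z)$ is closed under duals.

The following is the usual diagonal argument. For $Z=\omega^\omega$, the result is attributed to Addison (see \cite[Theorem 10.5]{cmm}).

\begin{proposition}\label{addison}
$\HaS(Z)\subseteq\NSDS(Z)$.
\end{proposition}
\begin{proof}
Let $\bG=\bG_D(Z)\in\HaS(Z)$. Fix a base $\{O_k:k\in\omega\}$ for $Z$ and, by (C1), a continuous surjection $r:Z\longrightarrow 2^{\omega\times\omega}$. Consider the open sets
$$
U_n=\{z\in Z:z\in O_k\text{ and }r(z)(n,k)=1\text{ for some }k\},
$$
and let $A=\HH_D(U_n:n\in\omega)\in\bG$. Given open sets $V_n$, pick $z$ such that $r(z)(n,k)=1$ iff $O_k\subseteq V_n$. Then $z\in U_n$ iff $z\in V_n$ for all $n$, so $A$ and $\HH_D(V_n:n\in\omega)$ agree at $z$. Hence $Z\setminus A\notin\bG$, and $\bG$ is non-selfdual. Corollary \ref{wadge} now gives $\bG\subseteq A\wc$, so $\bG=A\wc$.
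\end{proof}

\begin{proposition}\label{hausdorffbase}
If $\bG\in\NSDS(Z)$ and $\ell(\bG)=\omega_1$, then $\bG\in\Ha(Z)$.
\end{proposition}
\begin{proof}
By Lemma \ref{root}, we have $\bG=\bL^{(\omega)}$ for some $\bL$. Preimages under $\bS^0_2$-measurable functions send sets of finite Borel rank to sets of finite Borel rank, hence $\bS^0_\omega$ sets to $\bS^0_\omega$ sets. Therefore $\bG^{(1)}=\bG$.

Write $\bG=A\wc$. By Corollary \ref{realization}, the pair $(Z,A)$ is equivalent to some $(2^\omega,D)$. Identify $2^\omega$ with $\PP(\omega)$, so that $\HH_D(U_n:n\in\omega)=u^{-1}[D]$, where $u(z)=\{n:z\in U_n\}$. Every continuous $u:Z\longrightarrow 2^\omega$ arises in this way from clopen sets $U_n$, while open sets $U_n$ always give a $\bS^0_2$-measurable $u$. Thus $\bG\subseteq\bG_D(Z)\subseteq\bG^{(1)}=\bG$.
\end{proof}

The two closure properties below are verified essentially as in \cite[Sections 13 and 19]{cmm}, except that we treat the case $\bD=\{\varnothing,Z\}$ directly.

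\begin{proposition}\label{hausdorffexpansion}
If $\bG\in\Ha(Z)$ and $\xi<\omega_1$, then $\bG^{(\xi)}\in\Ha(Z)$.
\end{proposition}
\begin{proof}
First, $\bS^0_{1+\xi}(Z)\in\Ha(Z)$ by induction on $\xi$. This is clear for $\xi=0$. For $\xi>0$, let $(\zeta_n:n\in\omega)$ list each ordinal below $\xi$ infinitely often. Then $\bS^0_{1+\xi}(Z)$ consists of the sets $\bigcup_n(Z\setminus A_n)$ with $A_n\in\bS^0_{1+\zeta_n}(Z)$, and substitution applies.

Now let $\bG=\bG_D(Z)$. By substitution again, it suffices to show that
$$
\bG^{(\xi)}=\{\HH_D(A_n:n\in\omega):A_n\in\bS^0_{1+\xi}(Z)\text{ for all }n\}.
$$
The inclusion $\subseteq$ holds because $\HH_D$ commutes with preimages. Conversely, given the $A_n$, use (C3) to find a $\xi$-topology $\tau$ that contains them, and (C1) to find an embedding $f:Z_\tau\longrightarrow Z$. Then $f$ is $\bS^0_{1+\xi}$-measurable on $Z$, and $A_n=f^{-1}[U_n]$ for some open $U_n\subseteq Z$. Hence $\HH_D(A_n:n\in\omega)=f^{-1}[\HH_D(U_n:n\in\omega)]\in\bG^{(\xi)}$.
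\end{proof}

\begin{proposition}\label{hausdorffsd}
Let $1\leq\eta<\omega_1$, and let $\bD=\bigcup_{n\in\omega}(\bL_n\cup\bLc_n)$, where $\bL_n\in\HaS(Z)$ and $\ell(\bL_n)\geq 1$ for all $n$. If $\bG^\ast\in\HaS(Z)$ and $\bG^\ast\subseteq\bD$, then $\SD_\eta(\bD,\bG^\ast)\in\Ha(Z)$.
\end{proposition}
\begin{proof}
Set $\bT=\SD_\eta(\bD,\bG^\ast)$. The only obstacle to substitution is the disjointness requirement in Definition \ref{defsd}, which we remove in one of two ways.

First assume that $\bD\neq\{\varnothing,Z\}$. Then some $\bL_n$ has a member other than $\varnothing$ and $Z$, and so contains both of these. We can therefore omit $\{Z\}$ from the classes $\bL_n$ and $\bLc_n$ without changing their union. List the remaining ones as $(\bL'_n:n\in\omega)$, each infinitely often. Every $\bL'_n$ contains $\varnothing$ and has level at least $1$, so it is closed under intersections with closed sets. Let $\bT'$ consist of the sets
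$$
\SD_\eta((V_{\alpha,n}),(A'_{\alpha,n}),A^\ast),\quad\text{where }A'_{\alpha,n}=A_{\alpha,n}\setminus\bigcup_{m\neq n}V_{\alpha,m},
$$
the $V_{\alpha,n}$ are arbitrary open sets, $A_{\alpha,n}\in\bL'_n$ and $A^\ast\in\bG^\ast$. Then $\bT'\in\Ha(Z)$ by substitution. We have $\bT\subseteq\bT'$, since for each $\alpha$ we can reindex, padding with empty sets, to arrange that $A_{\alpha,n}\in\bL'_n$. Conversely, given a set as displayed, use (C2) for each $\alpha$ to shrink the $V_{\alpha,n}$ to disjoint open sets $V'_{\alpha,n}$ with the same union. The remainders are unchanged, $A'_{\alpha,n}\cap V'_{\alpha,n}=A'_{\alpha,n}\cap V_{\alpha,n}$, and $A'_{\alpha,n}\in\bD$. Hence $\bT'\subseteq\bT$.

Now assume that $\bD=\{\varnothing,Z\}$. By Proposition \ref{addison}, the class $\bG^\ast$ has a single member $A^\ast$. For $\alpha\leq\eta$, let $E_\alpha=A^\ast$ if $\alpha$ has the same parity as $\eta$, and $E_\alpha=Z\setminus A^\ast$ otherwise. Let $\bT'$ consist of the sets
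$$
\bigcup_{\alpha\leq\eta}\Big((E_\alpha\cap O_\alpha)\setminus\bigcup_{\beta<\alpha}O_\beta\Big),
$$
where $O_\alpha$ is an arbitrary open set for $\alpha<\eta$, and $O_\eta=Z$. Then $\bT'\in\Ha(Z)$, and taking $V_{\alpha,0}=O_\alpha$ and the other $V_{\alpha,n}$ empty shows that $\bT'\subseteq\bT$. Conversely, given $B=\SD_\eta((V_{\alpha,n}),(A_{\alpha,n}),A^\ast)$ as in the definition of $\bT$, set
$$
O_\alpha=(Z\setminus R_\alpha)\cup\bigcup\{V_{\alpha,n}:A_{\alpha,n}=E_\alpha\}
$$
for $\alpha<\eta$. Given $z\in Z$, let $\gamma$ be least such that $z\in O_\gamma$. If $z\in V_{\alpha,n}\cap R_\alpha$, then $\gamma=\alpha$ when $A_{\alpha,n}=E_\alpha$, and $\gamma=\alpha+1$ otherwise, so that $E_\gamma=A_{\alpha,n}$ in both cases. If $z\in R_\eta$, then $\gamma=\eta$ and $E_\gamma=A^\ast$. Thus the $O_\alpha$ witness that $B\in\bT'$.
\end{proof}

\section{The main result}\label{sectionmain}

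We can now assemble the proof. The following is \cite[Definition 22.1]{cmm}, whose Borel case is Louveau's.

\begin{definition}\label{deflouveau}
Let $\Lo(Z)$ be the least collection of subsets of $\PP(Z)$ such that:
\begin{itemize}
\item Every $\bG\in\NSD(Z)$ with $\ell(\bG)=\omega_1$ belongs to $\Lo(Z)$,
\item If $\bG\in\Lo(Z)$ and $\xi<\omega_1$, then $\bG^{(\xi)}\in\Lo(Z)$,
\item If $1\leq\eta<\omega_1$, the classes $\bL_n\in\Lo(Z)$ for $n\in\omega$ have level at least $1$, and $\bG^\ast\in\Lo(Z)$ is contained in $\bD=\bigcup_{n\in\omega}(\bL_n\cup\bLc_n)$, then $\SD_\eta(\bD,\bG^\ast)\in\Lo(Z)$.
\end{itemize}
\end{definition}

Since nice topological pointclasses are Borel-closed, the next result includes Theorem \ref{cmmtheorem}.

\begin{theorem}\label{main}
If $\bS$ is a Borel-closed pointclass for which $\Det(\bS(\omega^\omega))$ holds, and $Z$ is an uncountable zero-dimensional Polish space, then
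$$
\LoS(Z)=\HaS(Z)=\NSDS(Z).
$$
\end{theorem}
\begin{proof}
An expansion contains the class being expanded, and by \eqref{sandwich} a class formed by the third clause of Definition \ref{deflouveau} contains $\bG^\ast$ and every $\bL_n$. So a member of $\LoS(Z)$ is generated using only members of $\LoS(Z)$. Induction on this generation, with Propositions \ref{hausdorffbase}, \ref{hausdorffexpansion} and \ref{hausdorffsd}, gives $\LoS(Z)\subseteq\HaS(Z)$. Next, $\HaS(Z)\subseteq\NSDS(Z)$ is Proposition \ref{addison}.

Finally, we prove that every $\bG\in\NSDS(Z)$ belongs to $\Lo(Z)$. By Corollary \ref{wellfounded}, we can assume this for all strictly smaller members of $\NSDS(Z)$. If $\ell(\bG)\geq 1$, apply Theorem \ref{expansionmain}. Otherwise $\ell(\bG)=0$, and Theorem \ref{sdmain} applies.
\end{proof}

\section*{List of symbols and terminology}

\begin{itemize}
\item[Section \ref{sectionintroduction}:] space, Wadge class $A\wc$, dual $\bGc$, $\NSD(Z)$, the subscript $\bS$.
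\item[Section \ref{sectionpreliminaries}:] continuously closed, Borel-closed pointclass, $\Det$, $\xi$-topology, $P_\tau$, pair, $\leq$, equivalent pairs, selfdual pair.
\item[Section \ref{sectionlevel}:] expansion $\bG^{(\xi)}$, $\PU_\xi(\bG)$, level $\ell(\bG)$, ``$A$ is in $\bG$ on $P$''.
\item[Section \ref{sectionsd}:] remainders $R_\alpha$, separated differences $\SD_\eta$.
\item[Section \ref{sectionhausdorff}:] Hausdorff operation $\HH_D$, $\bG_D(Z)$, $\Ha(Z)$, substitution.
\item[Section \ref{sectionmain}:] $\Lo(Z)$.
\end{itemize}

\begin{thebibliography}{DGHT}

\bibitem[CMM]{cmm} R. Carroy, A. Medini, S. M\"uller. Constructing Wadge classes. \emph{Bull. Symb. Log.} 28 (2022), 207--257. Numbering refers to arXiv:1907.07612, version dated March 15, 2022.

\bibitem[CMS]{cms} R. Carroy, L. Motto Ros, S. Scamperti. A classification of the Wadge hierarchies on zero-dimensional Polish spaces. \emph{J. Symb. Log.} 90 (2025), 887--917.

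\bibitem[DGHT]{dght} A. Day, N. Greenberg, M. Harrison-Trainor, D. Turetsky. An effective classification of Borel Wadge classes. arXiv:2211.07961.

\bibitem[Du]{duparc} J. Duparc. Wadge hierarchy and Veblen hierarchy. Part I: Borel sets of finite rank. \emph{J. Symb. Log.} 66 (2001), 56--86.

\bibitem[Ke]{kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory.} Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KM]{kiharamontalban} T. Kihara, A. Montalb\'an. On the structure of the Wadge degrees of bqo-valued Borel functions. \emph{Trans. Amer. Math. Soc.} 371 (2019), 7885--7923.

\bibitem[Lo]{louveaua} A. Louveau. Some results in the Wadge hierarchy of Borel sets. In \emph{Cabal Seminar 79--81}, Lecture Notes in Math. 1019, Springer, 1983, 28--55.

\bibitem[LS1]{lsrc} A. Louveau, J. Saint-Raymond. The strength of Borel Wadge determinacy. In \emph{Cabal Seminar 81--85}, Lecture Notes in Math. 1333, Springer, 1988, 1--30.

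\bibitem[LS2]{lsrf} A. Louveau, J. Saint-Raymond. Les propri\'et\'es de r\'eduction et de norme pour les classes de Bor\'eliens. \emph{Fund. Math.} 131 (1988), 223--243.

\bibitem[VW1]{vanwesept} R. Van Wesep. \emph{Subsystems of second-order arithmetic, and descriptive set theory under the axiom of determinateness.} Ph.D. thesis, University of California, Berkeley, 1977.

\bibitem[VW2]{vanwesepc} R. Van Wesep. Wadge degrees and descriptive set theory. In \emph{Cabal Seminar 76--77}, Lecture Notes in Math. 689, Springer, 1978, 151--170.

\bibitem[Wa]{wadge} W. W. Wadge. \emph{Reducibility and determinateness on the Baire space.} Ph.D. thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
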